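# Corner Transfer Matrix Renormalization for Classical Lattice Models at Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corner transfer matrix renormalization group (CTMRG) of Nishino and Okunishi enlarges a two-dimensional classical system step by step and keeps $m$ states at each step. Its variational relation controls a single truncation. We bound the error accumulated over all truncations of the unmodified algorithm, without assuming a gap. For the $q=2,3,4$ Potts models, the relative error of the corner transfer matrix after $N$ steps is at most $cN^{a}m^{-1/8}$. The constants are independent of the temperature, and the critical point is included. Polynomially many states therefore give the partition function, the density matrix and the central observables to any inverse polynomial accuracy. The proof cuts the corner along its diagonal and expands the error exactly in the discarded pieces.

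## 1. Introduction

White's density matrix renormalization group (DMRG) [1] represents a growing system by the $m$ leading eigenvectors of its reduced density matrix. In a two-dimensional classical model this matrix is a product of four of Baxter's corner transfer matrices (CTMs) [2]. Nishino and Okunishi combined the two ideas in the CTMRG [3,4]. They ran it at the transition point of the Potts model and extracted critical exponents by finite size scaling. The effect of a finite $m$ at criticality has since been studied through numerical experiments and scaling hypotheses [5–9], and the fixed points of the method have recently been related to message passing [10,11].

Rigorous results have followed other routes. Verstraete and Cirac [12] showed that logarithmic Rényi entropies imply the existence of accurate matrix product states of polynomial size. This does not say that a given iteration finds them. The provably efficient algorithms for quantum chains [13,14] differ from DMRG. Chan and Rechnitzer [15] turned CTMRG output into certified bounds on growth rates, without a proved rate in $m$. Kennedy, Rychkov and Ebel [16] control exact tensor renormalization maps near the high-temperature fixed point. We know of no earlier a priori bound for the truncated CTMRG iteration at a critical point.

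The purpose of this report is to give such a bound. Let $C_N$ be the exact CTM of size $N$, and let $\tilde C_N$ be the CTMRG result with $m$ states. For the Potts model with $q=2,3,4$ we prove

$$
\frac{\|\tilde C_N-C_N\|_4}{\|C_N\|_4}\le c\,N^{a}\,m^{-1/8}\qquad\text{for all } N,m\ge1 ,
$$

where $\|Y\|_4^4={\rm Tr}\,(YY^T)^2$ and $a,c$ depend only on $q$. The boundary is free above the critical temperature, fixed below it, and of either kind at it. The same bound holds for $q\ge5$ away from the transition point, with constants that depend on the temperature.

The difficulty is that each projector is chosen from an already truncated corner, and is then reused along the whole edge of the system. An argument that loses a constant factor per step would require exponentially large $m$. We review the algorithm in Sec. 2. In Secs. 3 and 4 we derive an error bound for a general class of vertex models, in terms of exact partition functions only. In Secs. 5 and 6 we estimate these for the Potts model.

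## 2. Variational Relation in CTMRG

We consider a vertex model with $q$ states per bond and a real weight $W_{aefb}$. The indices belong to the right, lower, left and upper bonds. We assume that $W$ is invariant under the rotations and reflections of the square, and that it is *diagonally positive*:

$$
W_{aefb}=\sum_{\alpha=1}^{r}h^\alpha_{ae}\,h^\alpha_{bf}\tag{1}
$$

for some real $h$. The ferromagnetic Ising and Potts models have this form (Sec. 5). Each bond leaving the system is contracted with a boundary vector $v\in\mathbb R^q$.

Put $V_n=(\mathbb R^q)^{\otimes n}$. The half-row transfer matrices $P_n(b)$ and the CTM $C_n$ are symmetric matrices on $V_n$. They are defined by $P_0(b)=v_b$, $C_0=1$ and

$$
P_{n+1}(b)=\sum_{aef}W_{aefb}\,P_n(e)\otimes|a\rangle\langle f| ,\tag{2}
$$

$$
C_{n+1}=\mathcal H_n(C_n),\qquad 
\mathcal H_n(Y)=\sum_{aefb}W_{aefb}\,P_n(e)YP_n(f)\otimes|a\rangle\langle b| .\tag{3}
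$$

We write $Z(L)$ for the partition function of the $L\times L$ square. The density matrix is $\rho_n=C_n^4$, and $Z(2n)={\rm Tr}\,\rho_n$.

It is convenient to describe the CTMRG in the original basis. Let $\Pi_n$ be the orthogonal projector onto the states retained at step $n$, with $\Pi_0=1$. We let $\Pi_n$ act on the larger spaces $V_{n'}$ by tensoring with the identity. One step of the algorithm [4] is as follows.

1. Insert $\tilde P_n,\tilde C_n$ in Eqs. (2) and (3). This gives extended matrices $\bar P_{n+1},\bar C_{n+1}$ on the range of $\Pi_n$ in $V_{n+1}$.
2. Diagonalize $\bar C_{n+1}$ on this range. Let $\Pi_{n+1}$ project onto $m$ eigenvectors with the largest eigenvalues, or onto all of them if there are at most $m$. Ties may be broken arbitrarily.
3. Set $\tilde P_{n+1}=\Pi_{n+1}\bar P_{n+1}\Pi_{n+1}$ and $\tilde C_{n+1}=\Pi_{n+1}\bar C_{n+1}\Pi_{n+1}$.

The initial data are $\tilde P_0=P_0$ and $\tilde C_0=1$. We omit the rescalings used in practice, since they do not affect the projectors. The retained spaces are nested, $\Pi_{n+1}\Pi_n=\Pi_{n+1}$, so induction gives

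$$
\tilde P_n(a)=\Pi_nP_n(a)\Pi_n,\quad 
\bar C_{n+1}=\Pi_n\mathcal H_n(\tilde C_n)\Pi_n,\quad 
\tilde C_{n+1}=\Pi_{n+1}\mathcal H_n(\tilde C_n)\Pi_{n+1}.\tag{4}
$$

Here $\mathcal H_n$ is the exact map of Eq. (3).

The variational relation of [4], applied at step $n$, reads ${\rm Tr}\,\tilde C_n^4\le{\rm Tr}\,\bar C_n^4$. It compares $\tilde C_n$ with $\bar C_n$ rather than with $C_n$. Let $\theta_N$ be the largest eigenvalue discarded from any of the normalized density matrices $\bar C_n^4/{\rm Tr}\,\bar C_n^4$ with $n\le N$. We put $\theta_N=0$ if no nonzero eigenvalue is discarded. These matrices have unit trace, and so

$$
\theta_N\le 1/m .\tag{5}
$$

We use the Schatten norms $\|Y\|_p$, the $\ell^p$ norms of the singular values. They satisfy Hölder's inequality, and multiplication by an orthogonal projector does not increase them.

Let $\lambda_\ell$ be the operator norm of the transfer matrix of a strip that is $\ell$ vertices wide and has $v$ on both edges. In particular $\lambda_0=|v|^2$. We assume that all $\lambda_\ell$ and $Z(L)$ are positive, and define

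$$
\Lambda_0=1,\qquad \Lambda_{n+1}=(\lambda_{2n}\lambda_{2n+2})^{1/2}\Lambda_n .
$$

**Lemma 1.** *For every real matrix $Y$ on $V_n$, symmetric or not,*

$$
\|\mathcal H_n(Y)\|_4\le\frac{\Lambda_{n+1}}{\Lambda_n}\,\|Y\|_4 .\tag{6}
$$

*Proof.* The transfer matrix of width $2n$ is the map $X\mapsto\sum_eP_n(e)XP_n(e)$. Its operator norm with respect to $\|\cdot\|_2$ is $\lambda_{2n}$. Put $Y'=\sum_eP_n(e)Y\otimes\langle e|$. Then $Y'Y'^T=\sum_eP_n(e)YY^TP_n(e)$, and hence

$$
\|Y'\|_4^2=\|Y'Y'^T\|_2\le\lambda_{2n}\|Y\|_4^2 .\tag{7}
$$

Eqs. (2), (3) and the rotation symmetry give $(1\otimes\langle a|)\mathcal H_n(Y)=Y'P_{n+1}(a)$. Therefore

$$
\mathcal H_n(Y)^T\mathcal H_n(Y)=\sum_aP_{n+1}(a)\,Y'^TY'\,P_{n+1}(a),
$$

and $\|\mathcal H_n(Y)\|_4^2\le\lambda_{2n+2}\|Y'\|_4^2$. ∎

The use of symmetric transfer matrices in both lattice directions is familiar from Calkin and Wilf [17]. Eqs. (4) and (6) give

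$$
\|C_n\|_4,\ \|\bar C_n\|_4,\ \|\tilde C_n\|_4\ \le\ \Lambda_n ,\tag{8}
$$

whatever projectors the algorithm has chosen.

## 3. From Quadrant to Octant

We place the vertices of the quadrant $C_n$ at $(x,y)$, $1\le x,y\le n$, with the boundary on the left and at the bottom. The bonds leaving to the right form the row index, and those leaving at the top form the column index.

Eq. (1) splits a vertex into two halves joined by the index $\alpha$, as in the first step of tensor renormalization [18]. The lower half carries the right and lower bonds. The upper half carries the other two. We write them as matrices,

$$
d(e)_{a\alpha}=h^\alpha_{ae},\qquad u(b)_{\alpha f}=h^\alpha_{bf},
$$

and put $U_n=(\mathbb R^r)^{\otimes n}$. A column that ends in a lower half is the matrix

$$
A_n=\sum_eP_n(e)\otimes d(e):\quad V_n\otimes\mathbb R^r\to V_{n+1}.
$$

In this notation Eqs. (2) and (3) become

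$$
P_{n+1}(b)=A_n\,(1\otimes u(b)),\qquad \mathcal H_n(Y)=A_n(Y\otimes1)A_n^T .\tag{9}
$$

Let $R=\sum_bu(b)\otimes d(b)$, which maps $\mathbb R^q\otimes\mathbb R^r$ to $\mathbb R^r\otimes\mathbb R^q$. It consists of the two half vertices at the ends of a vertical bond. Eq. (9) gives the first of the following recursions, and we take the second as a definition, with $B_0=A_0$:

$$
A_{n+1}=(A_n\otimes1)(1_{V_n}\otimes R),\qquad B_{n+1}=(1_{U_n}\otimes R)(B_n\otimes1).\tag{10}
$$

The matrix $B_n:U_{n+1}\to U_n\otimes\mathbb R^q$ is the zigzag chain of half vertices between two neighboring diagonals.

We call any matrix $X:U_n\to V_n$ an *octant of size $n$*. It can be enlarged by a column or by a diagonal:

$$
\mathcal AX=A_n(X\otimes1_r),\qquad \mathcal BX=(X\otimes1_q)B_n .
$$

**Lemma 2.** *For octants $X,X'$ of size $n$ and any matrix $\Pi$ on $V_n$,*

$$
\mathcal A\mathcal BX=\mathcal B\mathcal AX,\qquad 
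\mathcal B(\Pi X)=(\Pi\otimes1)\,\mathcal BX,\qquad 
(\mathcal AX)(\mathcal AX')^T=\mathcal H_n(XX'^T).\tag{11}
$$

*Proof.* By Eq. (10), both sides of the first identity equal $(A_n\otimes1)(X\otimes R)(B_n\otimes1)$. The second follows from the definition of $\mathcal B$, and the third from Eq. (9). ∎

The exact octant is $G_n=\mathcal A^n1$, the part of the quadrant below the diagonal $y=x$. Since $A_0=B_0$, Lemma 2 gives

$$
G_n=\mathcal A^n1=\mathcal B^n1,\qquad C_n=G_nG_n^T .
$$

We need one more exact object. For an octant $X$ of size $j\ge1$ and for $k\ge0$, the definition of $\mathcal B$ shows that

$$
(\mathcal B^kX)\,G_{j+k}^T=(X\otimes1_{V_k})\,F_{j,k},\tag{12}
$$

where $F_{j,k}=(B_j\otimes1)(B_{j+1}\otimes1)\cdots B_{j+k-1}\,G_{j+k}^T$ and $F_{j,0}=G_j^T$. Geometrically, $F_{j,k}$ is the quadrant of size $j+k$ with the triangle below the line $y=x-k$ removed. Its row index consists of the $j$ indices $\alpha$ on that line and the $k$ remaining right bonds.

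## 4. Construction of the Error via Octants

The CTMRG can be carried out on octants. Put $\tilde G_0=1$ and

$$
\tilde G_{n+1}=\Pi_{n+1}\mathcal A\tilde G_n,\qquad t_{n+1}=(\Pi_n-\Pi_{n+1})\mathcal A\tilde G_n .
$$

Eqs. (4) and (11) give $\tilde C_n=\tilde G_n\tilde G_n^T$ and $t_nt_n^T=\bar C_n-\tilde C_n$. Thus $\|t_n\|_\infty^2$ is the largest discarded eigenvalue of $\bar C_n$, and Eq. (8) yields

$$
\|t_n\|_\infty\le\theta_N^{1/8}\Lambda_n^{1/2}\qquad(n\le N).\tag{13}
$$

The exact octant satisfies $G_n=\mathcal BG_{n-1}$. We measure the failure of this relation by

$$
\Delta_n=\tilde G_n-\mathcal B\tilde G_{n-1}.
$$

Then $\Delta_1=-t_1$. Lemma 2 gives

$$
\Pi_n\mathcal A\mathcal B\tilde G_{n-1}=\mathcal B(\Pi_n\mathcal A\tilde G_{n-1})=\mathcal B\tilde G_n .
$$

Substituting $\tilde G_n=\Delta_n+\mathcal B\tilde G_{n-1}$ in $\tilde G_{n+1}=\Pi_n\mathcal A\tilde G_n-t_{n+1}$, we obtain the closed recursion

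$$
\Delta_{n+1}=\Pi_n\mathcal A\Delta_n-t_{n+1}.\tag{14}
$$

On the other hand, $\tilde G_N-G_N=\sum_{n=1}^N\mathcal B^{N-n}\Delta_n$ by telescoping. We solve Eq. (14) and use Lemma 2 to move every $\mathcal B$ to the right. The result is the exact expansion

$$
G_N-\tilde G_N=\sum_{1\le j\le n\le N}(\Pi_{n-1}\mathcal A)\cdots(\Pi_j\mathcal A)\,\mathcal B^{N-n}t_j ,\tag{15}
$$

where the product of the factors $\Pi_i\mathcal A$ is empty for $n=j$.

We now multiply Eq. (15) on the right by $G_N^T$. Consider one term, and put $k=N-n$, so that $G_N=\mathcal A^{n-j}G_{j+k}$. By Eqs. (11) and (12), this term becomes

$$
(\Pi_{n-1}\mathcal H_{N-1})\cdots(\Pi_j\mathcal H_{j+k})\big[(t_j\otimes1)F_{j,k}\big],
$$

where each projector multiplies from the left. Lemma 1 bounds its 4-norm by

$$
\frac{\Lambda_N}{\Lambda_{j+k}}\,\|t_j\|_\infty\,\|F_{j,k}\|_4 .
$$

Only the *largest* discarded singular value appears here, because $t_j$ is multiplied by an exact piece of the lattice. We define

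$$
\Gamma_N=\max_{j\ge1,\ k\ge0,\ j+k\le N}\frac{\Lambda_j^{1/2}\|F_{j,k}\|_4}{\Lambda_{j+k}},\qquad 
\kappa_N=\frac{\Lambda_N}{Z(2N)^{1/4}} .\tag{16}
$$

By Eq. (13), each of the $N(N+1)/2$ terms is at most $\Lambda_N\Gamma_N\theta_N^{1/8}$. Since $(1-\Pi_N)\tilde G_N=0$, we conclude that

$$
\|(1-\Pi_N)C_N\|_4=\|(1-\Pi_N)(G_N-\tilde G_N)G_N^T\|_4\le\tfrac12N(N+1)\,\Lambda_N\Gamma_N\theta_N^{1/8}.\tag{17}
$$

In other words, the states chosen from the truncated corner also represent the exact corner.

It remains to estimate $E_n=\tilde C_n-C_n$. By Eq. (4),

$$
E_n=\Pi_n\mathcal H_{n-1}(E_{n-1})\Pi_n+(\Pi_nC_n\Pi_n-C_n).
$$

The last bracket has 4-norm at most $2\|(1-\Pi_n)C_n\|_4$, because $C_n$ is symmetric. Both $\Gamma_n$ and $\theta_n$ are nondecreasing in $n$. Hence Eqs. (6) and (17) give, for $n\le N$,

$$
\frac{\|E_n\|_4}{\Lambda_n}\le\frac{\|E_{n-1}\|_4}{\Lambda_{n-1}}+n(n+1)\,\Gamma_N\theta_N^{1/8}.
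$$

We have $E_0=0$ and $\sum_{n\le N}n(n+1)\le2N^3$, so the following is proved.

**Theorem 1.** *For every vertex model of Sec. 2 and all $N,m\ge1$,*

$$
\frac{\|\tilde C_N-C_N\|_4}{\|C_N\|_4}\le2N^3\kappa_N\Gamma_N\,\theta_N^{1/8}\le2N^3\kappa_N\Gamma_N\,m^{-1/8}.\tag{18}
$$

The factors $\kappa_N$ and $\Gamma_N$ belong to the exact model. They depend neither on $m$ nor on the run of the algorithm.

## 5. From Potts Spins to Random Clusters

The $q$-state Potts model at inverse temperature $\beta>0$ has the bond weight

$$
K_{\sigma\sigma'}=1-p+p\,\delta_{\sigma\sigma'},\qquad p=1-e^{-\beta}.
$$

The matrix $K$ is positive definite. With $M=K^{1/2}$, the model is the vertex model

$$
W_{aefb}=\sum_\sigma M_{\sigma a}M_{\sigma e}M_{\sigma f}M_{\sigma b},
$$

which satisfies Eq. (1). The free boundary is $v=M^{-1}(1,\dots,1)^T$. The fixed boundary, with outer spins equal to $1$, is $v=M(1,0,\dots,0)^T$. In this normalization every Potts graph with $\nu$ unfixed spins has $1\le Z\le q^\nu$. Consequently $1\le\lambda_\ell\le q^\ell$ for $\ell\ge1$, and one checks directly that $1\le\lambda_0\le q$.

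The transition point is $\beta_c=\ln(1+\sqrt q)$ [19], and $p_c$ is the corresponding value of $p$. From now on we consider two cases:

- the free boundary with $\beta\le\beta_c$;
- the fixed boundary with $\beta\ge\beta_c$.

For $q=2,3,4$ all constants below depend only on $q$. For $q\ge5$ we exclude $\beta=\beta_c$, and the constants may also depend on $\beta$.

We use the standard properties of the random-cluster representation [20]: the FKG inequality, the Markov property, duality, and monotonicity in $p$ and in the boundary wiring. We also use two published estimates.

**(A)** [21, Theorems 3 and 4] Let $1\le q\le4$ and $\gamma>0$. At $p_c$, the free measure on $[-n,(\gamma+1)n]\times[-n,2n]$ gives probability at least $c(\gamma,q)>0$ to an open horizontal crossing of $[0,\gamma n]\times[0,n]$, for all $n\ge1$. By duality, the same holds for dual crossings under the wired measure.

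**(B)** [22, Theorem 1.2] Let $q\ge1$ and $p<p_c$. The wired measure on a box of radius $n$ gives probability at most $e^{-c(p,q)n}$, with $c(p,q)>0$, to an open path from the center to the boundary.

A *band* in a Potts graph is a rectangular block of $\ell$ rows and $w$ columns whose top and bottom carry the boundary condition. We require the rest of the graph to consist of two mutually unconnected parts, possibly empty. One part is attached only to the first column and the other only to the last. The parts may contain bonds between two sites of the adjacent end column and, in the fixed case, spins fixed to $1$. Let $Z_w$ be the partition function as a function of $w$, with the two parts unchanged.

**Lemma 3.** *If $w,w'\ge\max(3,\ell/12)$, then*

$$
\ln Z_w-\ln Z_{w'}=(w-w')\ln\lambda_\ell+O(1),\tag{19}
$$

*uniformly in $\ell,w,w'$ and in the two attached parts.*

The proof combines the usual decoupling by crossings, as in [21], with a cross-ratio bound of Birkhoff's type [23].

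*Proof.* Let $D$ be the diagonal matrix of the vertical bond weights of one column, including its boundary bonds. The matrix $S=D^{1/2}K^{\otimes\ell}D^{1/2}$ is symmetric and has positive entries. It has the same spectrum as the vertex transfer matrix $M^{\otimes\ell}DM^{\otimes\ell}$, so its largest eigenvalue is $\lambda_\ell$. Let $\psi$ be its positive unit eigenvector.

Let $\xi$ be a partition of the sites of a column. In the fixed case we include one extra site of spin $1$, which represents all fixed spins. Let $\delta_\xi$ be the indicator that the spins are constant on each class of $\xi$. Let $\mathcal K$ be the closed convex cone generated by the finitely many vectors $D^{1/2}\delta_\xi$.

Expanding every bond outside the block as $1-p+p\delta$ gives

$$
Z_w=\langle \chi|S^{w-1}|\chi'\rangle ,
$$

with $\chi,\chi'\in\mathcal K$ independent of $w$. The same expansion shows that $S\mathcal K\subset\mathcal K$. Hence $\psi\in\mathcal K$ by the Perron–Frobenius theorem.

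For the generators of $\mathcal K$, the matrix element of $S^{w-1}$ is the random-cluster partition function $Z^{\xi\eta}$ of the block with end wirings $\xi,\eta$. Call its measure $\phi^{\xi\eta}$. Let $\phi^0$ be the measure with unwired end columns. Let $\phi^1$ be the measure in which both end columns, and the fixed spins if present, are wired together. Every $\phi^{\xi\eta}$ lies between these two. We call column $\lceil w/2\rceil$ the middle column, and we define two events in each case.

*Free boundary.* Let $\mathcal M$ be the event that all edges touching the middle column are closed. Let $\mathcal O$ be the event that no open path joins an end column to the middle column. Under $\phi^1$, reveal the set of sites joined to the end columns. On $\mathcal O$ this set avoids the middle column. The remaining edges then have the law $\phi^0$ conditioned on all edges touching the set being closed. The FKG inequality gives

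$$
\phi^1(\mathcal O)\,\phi^0(\mathcal M)\le\phi^1(\mathcal M)\le\phi^{\xi\eta}(\mathcal M)\le\phi^0(\mathcal M).
$$

*Fixed boundary.* Let $\mathcal M$ be the event that all $\ell+1$ vertical edges of the middle column are open. Let $\mathcal O$ be the event that an open path joins the fixed top to the fixed bottom on each side of the middle column. Under $\phi^0$, reveal the leftmost and the rightmost such path and all edges outside them. The edges between the paths have the law $\phi^1$ conditioned on all other edges being open. Hence

$$
\phi^0(\mathcal O)\,\phi^1(\mathcal M)\le\phi^0(\mathcal M)\le\phi^{\xi\eta}(\mathcal M)\le\phi^1(\mathcal M).
$$

We claim that the probability of $\mathcal O$ in these inequalities is at least a constant $c_0>0$. Let $q\le4$ and $w\ge40$, and put $n=\lfloor w/10\rfloor$. On each side of the middle column we place an upright copy of the rectangle in (A), of width $3n$ and with $\gamma=200$. Its inner rectangle can be made to span the block from top to bottom, since $\ell\le12w$.

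In the free case, declare the edges above and below the block closed. The configuration in the rectangle is then dominated by the critical wired measure, and a dual crossing on each side implies $\mathcal O$. In the fixed case, declare those edges open. The configuration then dominates the critical free measure, and an open crossing on each side implies $\mathcal O$. Estimate (A) and the FKG inequality prove the claim in both cases.

For $q\ge5$, the failure of $\mathcal O$ requires an open path (free case) or a dual path (fixed case) across one half of the block. By (B), duality and a union bound, its probability tends to zero as $w\to\infty$.

For bounded $w$ and any $q$, the block has a bounded number of edges. Given the other edges, each is closed with probability at least $1-p_c$ in the free case, and open with probability at least $p_c/q$ in the fixed case. This completes the proof of the claim.

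On $\mathcal M$ the two halves of the block decouple. Thus $Z^{\xi\eta}\phi^{\xi\eta}(\mathcal M)$ is a function of $\xi$ times a function of $\eta$. We have shown that $\phi^{\xi\eta}(\mathcal M)$ varies by at most a factor $1/c_0$, and so

$$
Z^{\xi\eta}Z^{\xi'\eta'}\le c_0^{-2}\,Z^{\xi\eta'}Z^{\xi'\eta}.
$$

This inequality extends by linearity to any four vectors of $\mathcal K$. Taking two of them equal to $\psi$, we obtain

$$
c_0^2\le\frac{\langle\chi|S^{w-1}|\chi'\rangle}{\lambda_\ell^{w-1}\langle\chi|\psi\rangle\langle\psi|\chi'\rangle}\le c_0^{-2}.
$$

The same bounds hold for $w'$, and Eq. (19) follows. ∎

## 6. Result for the Potts Models

We estimate in turn the strip, the square and the matrix $F_{j,k}$. The orders of the corrections below are those predicted by conformal field theory [24], but we derive them from Lemma 3 alone.

**The strip.** Let $z(b,b')$ be the logarithm of the partition function of a $b\times b'$ rectangle. Take $n\in\{4,8,16,\dots\}$ and $b,b'\in[n,4n]$. We evaluate

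$$
z(2n,b')-z(n,b')-z(2n,b)+z(n,b)
$$

by applying Lemma 3 once in each lattice direction. Equating the two results gives

$$
\ln\lambda_{b'}-\ln\lambda_b=(b'-b)f_n+O(1/n),\qquad f_n=\frac{\ln\lambda_{2n}-\ln\lambda_n}{n}.
$$

The choice $b=2n$, $b'=4n$ gives $f_{2n}=f_n+O(n^{-2})$. Hence $f_n=f+O(n^{-2})$ for some $f$. It follows that $\ln\lambda_b-fb$ varies by $O(1/n)$ on $[n,4n]$. Summing over the dyadic intervals, we find a number $s$ such that

$$
\ln\lambda_\ell=f\ell+s+O\big(1/(\ell+1)\big).\tag{20}
$$

The bounds on $\lambda_\ell$ in Sec. 5 show that $f,s=O(1)$, and they also cover $\ell<4$. With $g_n=fn^2+sn$, the definition of $\Lambda_n$ gives

$$
\ln\Lambda_n=g_n+O(\ln(n+1)).\tag{21}
$$

**The square.** A vertex model is an arrangement of lines in a disc, with a weight $W$ at each crossing and a vector $v$ at each end. We define the *excess* of an arrangement as

$$
\ln Z-f\cdot(\text{number of vertices})-s\cdot(\text{number of lines}).
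$$

A family of $w$ adjacent parallel lines that does not cross itself separates the disc. It is therefore a band, and $\ell$ is the number of crossings on each of its lines. Suppose that we reduce its width from $w$ to $w'$, where

$$
w'\ge3,\qquad w/2\le\ell\le12w' .\tag{22}
$$

By Eqs. (19) and (20), the excess changes by $O(w/\ell)+O(1)=O(1)$.

For an $L\times L$ square with $L\ge5$, we reduce first the columns and then the rows to $\lceil L/2\rceil$. Both steps satisfy Eq. (22). After $O(\ln L)$ repetitions the graph is bounded, and so is its excess. Thus

$$
\ln Z(L)=fL^2+2sL+O(\ln(L+1)).\tag{23}
$$

In particular $f$ is the logarithm of the partition function per site, and $\ln\kappa_N=O(\ln(N+1))$ by Eq. (21).

**The matrix $F_{j,k}$.** Put $n=j+k$. The number $\|F_{j,k}\|_4^4={\rm Tr}\,(F_{j,k}F_{j,k}^T)^2$ is obtained by gluing four mirror images of $F_{j,k}$. The result is the $2n\times2n$ square with a triangular notch cut from the bottom and another from the top, each notch being sewn shut. Along a seam the half vertices combine into full vertices by Eq. (1). A row arriving at the seam from one side continues as a column on the other side.

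This is again an arrangement of lines in a disc. It consists of five families, none of which crosses itself:

| Family | Lines | Families crossed, in order | Crossings per line |
|---|---|---|---|
| 1. Outer left columns | $k$ | 4, 3, 4 | $2j+2k$ |
| 2. Outer right columns | $k$ | 5, 3, 5 | $2j+2k$ |
| 3. Middle rows | $2k$ | 1, 5, 4, 2 | $2j+2k$ |
| 4. Bent lines ending on the left | $j$ | 1, 5, 3, 5, 1 | $2j+4k$ |
| 5. Bent lines ending on the right | $j$ | 2, 4, 3, 4, 2 | $2j+4k$ |

There are $4n^2-2j^2$ vertices and $4n-2j$ lines. As long as $\max(j,k)\ge5$, we reduce the arrangement in one of two ways.

- If $k\ge j$, put $k'=\lceil k/2\rceil$. Reduce families 1 and 2 to $k'$ lines, with $\ell=2j+2k$. Then reduce family 3 to $2k'$ lines, with $\ell=2j+2k'$.
- If $j>k$, put $j'=\lceil j/2\rceil$. Reduce family 4 to $j'$ lines, with $\ell=2j+4k$. Then reduce family 5 to $j'$ lines, with $\ell=2j'+4k$.

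Every step satisfies Eq. (22), and the outcome is the arrangement for $(j,k')$ or $(j',k)$. A bounded graph is reached after $O(\ln(n+1))$ rounds. Therefore

$$
\ln\|F_{j,k}\|_4=g_{j+k}-\tfrac12g_j+O(\ln(j+k+1)).\tag{24}
$$

When Eqs. (21) and (24) are inserted in Eq. (16), all bulk and surface terms cancel. This leaves $\ln\Gamma_N=O(\ln(N+1))$, and Theorem 1 gives our main result.

**Theorem 2.** *Consider the Potts model with $q\in\{2,3,4\}$, either with the free boundary and $0<\beta\le\beta_c$, or with the fixed boundary and $\beta_c\le\beta<\infty$. There are constants $a,c$, depending only on $q$, such that for all $N,m\ge1$*

$$
\frac{\|\tilde C_N-C_N\|_4}{\|C_N\|_4}\le c\,N^a\,\theta_N^{1/8}\le c\,N^a\,m^{-1/8}.\tag{25}
$$

*For $q\ge5$ the same holds at every $\beta\ne\beta_c$, with $a,c$ depending on $q$ and $\beta$.*

We finally turn to the quantities measured in [4]. Put $\tilde\rho_N=\tilde C_N^4$ and $\tilde Z(2N)={\rm Tr}\,\tilde\rho_N$. An observable at the center of the $(2N+1)\times(2N+1)$ square is represented by a tensor $X$ that replaces the central weight $W$. Its expectation value is

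$$
\langle X\rangle_N=\frac{\Sigma_X(C_N)}{\Sigma_W(C_N)},\qquad 
\Sigma_X(Y)=\sum_{aefb}X_{aefb}\,{\rm Tr}\,\big[P_N(a)YP_N(e)YP_N(f)YP_N(b)Y\big].
$$

The CTMRG estimate $\langle X\rangle_N^{\sim}$ uses $\tilde P_N$ and $\tilde C_N$ instead. By Eq. (4) it equals $\Sigma_X(\tilde C_N)/\Sigma_W(\tilde C_N)$. We write $|X|=\sum|X_{aefb}|$.

**Corollary.** *In the setting of Theorem 2 there are constants $a',c'$, with the same dependence as $a,c$, such that $0<\varepsilon<1$ and $m\ge(c'N^{a'}/\varepsilon)^8$ imply*

$$
\Big|\frac{\tilde Z(2N)}{Z(2N)}-1\Big|\le\varepsilon,\qquad 
\Big\|\frac{\tilde\rho_N}{\tilde Z(2N)}-\frac{\rho_N}{Z(2N)}\Big\|_1\le\varepsilon,\qquad 
\big|\langle X\rangle^\sim_N-\langle X\rangle_N\big|\le\varepsilon|X| .
$$

*Proof.* Let $\delta$ be the left side of Eq. (25). We may assume $\delta\le1$. Hölder's inequality gives

$$
\|\tilde\rho_N-\rho_N\|_1\le\big((1+\delta)^4-1\big)Z(2N)\le15\,\delta\,Z(2N).
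$$

So the first two errors are at most $15\delta$ and $30\delta$.

Eq. (7) implies $\|P_N(a)Y\|_4\le\lambda_{2N}^{1/2}\|Y\|_4$. Put $Q=\lambda_{2N}^2Z(2N)$. Hölder's inequality again gives

$$
|\Sigma_X(C_N)|\le|X|\,Q,\qquad |\Sigma_X(\tilde C_N)-\Sigma_X(C_N)|\le15\,\delta\,|X|\,Q .
$$

The denominator is $\Sigma_W(C_N)=Z(2N+1)$. By Eqs. (20) and (23), the ratio $J=Q/Z(2N+1)$ is bounded by a polynomial in $N$. Also $|W|\le q^3$, since the rows of $M$ are unit vectors. If $15\delta q^3J\le\frac12$, the third error is therefore at most $30\,\delta\,|X|\,J(1+q^3J)$. Eq. (25) completes the proof. ∎

One CTMRG step consists of a diagonalization and a bounded number of products of matrices of dimension at most $qm$. The total cost is thus polynomial in $N$ and $1/\varepsilon$.

Taking $\varepsilon$ to be an inverse power of $N$, we see that any finite size power law of a central observable is reproduced with polynomially many states. For example, the central magnetization of the critical Ising square with fixed boundary is asymptotic to a positive constant times $N^{-1/8}$ [25]. With $m\ge(c'N^{a'+1})^8$, the CTMRG value has the same exponent and the same amplitude.

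The free energy of the infinite system is obtained as well. If the Corollary applies with $\varepsilon=\frac12$ up to step $2N$, then Eq. (23) gives

$$
\frac{\ln\tilde Z(4N)-2\ln\tilde Z(2N)}{8N^2}=f+O\Big(\frac{\ln(N+1)}{N^2}\Big).
$$

Choosing $N$ to be a small power of $m$ makes this error $O(m^{-\zeta})$ for some $\zeta>0$. For $q=2,3,4$ the bound is uniform in the temperature.

## 7. Conclusion and Discussion

We have bounded the accumulated truncation error of the CTMRG for symmetric, diagonally positive vertex models. The bound involves the largest discarded eigenvalue and two ratios of exact partition functions. For the $q=2,3,4$ Potts models these ratios grow at most polynomially, even at the critical point. This proves that the finite size scaling procedure of Nishino and Okunishi can be carried out with polynomially many states.

Several limitations should be stated. The exponent $a$ depends on crossing constants that we have not evaluated, so the bound does not certify the digits of an existing calculation. We do not expect the power $m^{-1/8}$ to be sharp. Exact arithmetic is assumed throughout. The theorem concerns $m$ large compared with a power of $N$, and says nothing about the limit $N\to\infty$ at fixed $m$. At the first order transition for $q\ge5$, Theorem 1 still applies, but our estimate of $\kappa_N\Gamma_N$ does not.

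For other diagonally positive models, it suffices to estimate the same two ratios. For anisotropic models with four different CTMs, the octant factorization is no longer available, and the corresponding problem remains open.
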